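\documentclass[reqno,12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Green functions on surface groups]{Jacobi parameters along a geodesic and transcendental Green functions on surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B15; Secondary 46L54, 42C05, 05A15}

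\begin{document}

\begin{abstract}
The Green function of a finitely supported random walk on a virtually free group is algebraic. We show that this fails for the fundamental group of every closed orientable surface of genus at least two. There are explicit symmetric walks of range three, arbitrarily close to the simple random walk, whose Green functions satisfy no linear differential equation with polynomial coefficients. The same holds for almost every symmetric walk with sufficiently large finite support on any group containing such a surface group. Consequently, among Coxeter groups and among limit groups, algebraicity of all Green functions characterizes the virtually free groups. The proof strips one coefficient from an operator-valued continued fraction over a cyclic subgroup. What remains has scalar Jacobi parameters which tend to zero but never terminate.
\end{abstract}

\maketitle

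\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a group $G$. The return probabilities of the associated random walk are collected in its \emph{Green function}
\[
M_\mu(z) = \sum_{n=0}^\infty \mu^{\ast n}(e) z^n .
\]
For symmetric $\mu$, this is the moment generating function of the spectral measure of the walk. A power series is \emph{algebraic} if it is a root of a non-zero polynomial over $\mf{C}(z)$, and \emph{D-finite} if it satisfies a non-trivial linear differential equation with coefficients in $\mf{C}[z]$. Algebraic series are D-finite \cite{Stanley}.

If $G$ is virtually free, then $M_\mu$ is algebraic for all choices of the real weights of $\mu$. This was proved by Woess \cite{Woess}, using the theorem of Muller and Schupp \cite{MS}; see also \cite{Aomoto,Lalley} for free groups. The natural questions are whether this property extends to surface groups and other hyperbolic groups, and whether it characterizes virtually free groups.

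Negative results are known for groups far from hyperbolic. Garrabrant and Pak \cite{GP}, answering a question of Kontsevich, found a generating set of a direct product of two free groups whose Green function is not D-finite. Bell and Mishna \cite{BM} showed that simple random walks on amenable groups which are not virtually nilpotent never have D-finite Green functions. Neither method applies to a surface group. Nor does the usual test by asymptotics: Gou\"ezel and Lalley \cite{GL} proved that on a surface group the dominant singularity is a square root, exactly as on a free group, and Gou\"ezel \cite{Gouezel} extended this to non-elementary hyperbolic groups. To our knowledge, no random walk on a hyperbolic group was known to have a transcendental Green function.

The purpose of this article is to answer the question for surface groups. Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g \geq 2$. Let $A$ be the sum of the $d = 4g$ standard generators and their inverses, and let $a$ be one of the generators. For $0 < t < 1/(8d)$, the element
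\begin{equation}
\label{Family}
P_t = (1 + t a^{-1}) A (1 + t a) - 8 d t \, (a + a^{-1} + t)
\end{equation}
of the group algebra is a positive multiple of a symmetric probability measure. We prove that \emph{its Green function is not D-finite whenever $t$ is transcendental}.

Our starting point is the work of Anshelevich and Williams \cite{AW}. There, a moment generating function with values in an algebra $\mc{B}$ is unwound into a continued fraction by stripping one coefficient at a time. Moments are sums over nested pairings, in one or two colors, and the continued fraction terminates when the depth of nesting is bounded. We take $\mc{B}$ to be generated by $a$. In Proposition~\ref{Prop:Strip}, stripping the first coefficient leaves a sum over excursions from the axis of $a$, which have two colors according to the side they enter.

Section~\ref{Sec:Nests} studies how these excursions nest. Hankel determinants of the excursion weights are positive sums over nests. This positivity is a case of the total positivity of planar networks \cite{CIM,Fomin}, and we include the short proof. Nests can be arbitrarily deep because $\Gamma$ has one end, but their length is exponential in the depth because $\Gamma$ is non-amenable. Theorem~\ref{Thm:Jacobi} translates these two facts into the language of Jacobi parameters.

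In Section~\ref{Sec:Analytic} we deduce that the generating function of the Green kernel along the axis has infinitely many poles (Theorem~\ref{Thm:Axis}). A factorization in the group algebra then transfers these poles to the return probabilities of $P_t$, which gives the main result, Theorem~\ref{Thm:Main}. Section~\ref{Sec:Examples} contains the consequences for other groups. Our method does not decide the case of rational weights, and in particular that of the simple random walk $t = 0$; see Remark~\ref{Remark:Rational}.

\section{Preliminaries on surface groups and Jacobi parameters}
\label{Sec:Prelim}

\subsection{Geometric preliminaries}

Let
\[
\Gamma = \langle a_1, b_1, \ldots, a_g, b_g \mid [a_1, b_1] \cdots [a_g, b_g] \rangle, \qquad g \geq 2,
\]
and let $X$ be its Cayley graph, of degree $d = 4g$. We use three standard facts.
\begin{enumerate}[(G1)]
\item
$X$ is the $1$-skeleton of a locally finite tiling of the plane, on which $\Gamma$ acts by orientation-preserving homeomorphisms.
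\item
$X$ has one end. Thus after a finite set of vertices is deleted, all but finitely many of the remaining ones lie in a single component.
\item
$\Gamma$ is non-amenable. Thus there is $h > 0$ such that $\abs{\partial U} \geq h \abs{U}$ for every finite set $U$ of vertices, where $\partial U$ is the set of vertices outside $U$ with a neighbor in $U$.
\end{enumerate}

Put $a = a_1$. The homomorphism $\Gamma \rightarrow \mf{Z}$ which sends $a$ to $1$ and the other generators to $0$ shows that $a^m$ and $a^n$ are at distance $\abs{m-n}$. So the vertices $a^n$ and the edges between them form a geodesic line $L$, the \emph{axis}. We order its vertices by their exponents.

By (G1), $L$ divides the plane into two half-planes. The element $a$ preserves the orientations of the plane and of $L$, so it preserves each half-plane. Color the vertices not on $L$ blue or red according to the half-plane containing them. Adjacent vertices off $L$ have the same color.

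\subsection{Preliminaries on generating functions}

For a group $G$, let $\tau : \ell^1(G) \rightarrow \mf{C}$ be the trace which takes the coefficient of the identity. For $P \in \mf{C}[G]$, denote
\[
M_P(z) = \sum_{n=0}^\infty \tau(P^n) z^n.
\]
If $\abs{z} \norm{P}_1 < 1$, then $M_P(z) = \tau[(1 - zP)^{-1}]$. Multiplying $P$ by a non-zero constant only rescales $z$, so there is no need to normalize measures.

\begin{Lemma}
\label{Lemma:Closed}
Let $M(z,x) \in \mf{Q}[x][[z]]$, where $x = (x_1, \ldots, x_m)$. The set of $x \in \mf{C}^m$ for which $M(\cdot, x)$ is D-finite is the union of a sequence of algebraic sets $\mc{N}_D$ defined over $\mf{Q}$. If some $\mc{N}_D$ equals $\mf{C}^m$, then $M$ is annihilated by a non-zero operator $\sum_{j} q_j(z,x) \partial_z^j$ with polynomial coefficients. The first statement also holds with ``algebraic'' in place of ``D-finite''.
\end{Lemma}

\begin{proof}
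Let $\mc{N}_D$ be the set of $x$ for which the series $z^i \partial_z^j M$, $0 \leq i, j \leq D$, are linearly dependent over $\mf{C}$. Their coefficients form a matrix over $\mf{Q}[x]$ with finitely many rows, and $\mc{N}_D$ is the common zero set of its maximal minors. If these vanish identically, the rows are dependent over $\mf{Q}(x)$, and we clear denominators. For algebraicity, use the series $z^i M^j$ instead.
\end{proof}

\subsection{Scalar Jacobi parameters}

The following facts are classical; see \cite{Chihara}.

\begin{Thm}
\label{Thm:Classical}
Let $(m_n)_{n \geq 0}$ be real numbers with $\abs{m_n} \leq C r^n$, such that the Hankel matrix $[m_{i+j}]_{i,j \geq 0}$ is positive semi-definite.
\begin{enumerate}[(a)]
\item
There is a finite positive measure $\nu$ on $[-r,r]$ with $m_n = \int u^n \,d\nu(u)$.
\item
The rank of the Hankel matrix is the number of points in $\supp \nu$.
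\item
For $k \geq 1$ and $n \geq 0$,
\[
\det [m_{n+i+j}]_{i,j=0}^{k-1} = \frac{1}{k!} \int \prod_{i=1}^k u_i^n \prod_{i<j} (u_i - u_j)^2 \,d\nu(u_1) \cdots d\nu(u_k).
\]
\end{enumerate}
\end{Thm}

In this situation there is a continued fraction expansion
\[
\sum_{n=0}^\infty m_n s^n = \dfrac{m_0}{1 - \lambda_1 s - \dfrac{\alpha_1 s^2}{1 - \lambda_2 s - \dfrac{\alpha_2 s^2}{1 - \ldots}}},
\]
whose coefficients are the Jacobi parameters of $\nu$. It terminates exactly when $\supp \nu$ is finite. Otherwise, the parameters tend to zero exactly when $0$ is the only accumulation point of $\supp \nu$.

\section{Coefficient stripping and two-color excursions}
\label{Sec:Strip}

From now on, fix
\[
z_0 = \frac{1}{8d}.
\]
Let $\mc{B} = \ell^1(\langle a \rangle)$, and let $E : \ell^1(\Gamma) \rightarrow \mc{B}$ be the conditional expectation which restricts a function to $\langle a \rangle$. The $\mc{B}$-valued moment generating function of $A$, evaluated at $z_0$, is
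\[
E\left[ (1 - z_0 A)^{-1} \right] = \sum_{n \in \mf{Z}} c_n a^n .
\]
Give a walk $\gamma$ in $X$ with $\abs{\gamma}$ steps the weight $z_0^{\abs{\gamma}}$. Then $c_n$ is the total weight of the walks from $e$ to $a^n$.

\begin{Notation}
An \emph{excursion} is a walk with at least two steps, whose endpoints are on $L$ and whose inner vertices are not. All its inner vertices have the same color, which we call the color of the excursion.

For a color $\chi$ and vertices $x, y$ of $L$, let $\sigma^\chi(x,y)$ be the total weight of the excursions of color $\chi$ from $x$ to $y$. Translating by $a$ and reversing walks, we see that
\[
\sigma^\chi(a^i, a^j) = \sigma^\chi_{j-i}, \qquad \sigma^\chi_{-n} = \sigma^\chi_n
\]
for some sequence $(\sigma^\chi_n)_{n \in \mf{Z}}$. Put $\sigma_n = \sigma_n^{\mathrm{blue}} + \sigma_n^{\mathrm{red}}$. In the same way $c_{-n} = c_n$. Since there are $d^m$ walks with $m$ steps starting at $e$,
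\begin{equation}
\label{Decay}
0 \leq \sigma_n \leq c_n \leq \sum_{m \geq \abs{n}} 8^{-m} = \frac{8}{7} \, 8^{-\abs{n}}.
\end{equation}
\end{Notation}

The next identity is the first level of the continued fraction in Proposition~3.5 of \cite{AW}. The first Jacobi parameter is $E[A] = a + a^{-1}$, and the excursions make up the stripped term. We do not need the deeper levels, and we verify this one directly.

\begin{Prop}
\label{Prop:Strip}
In $\mc{B}$,
\[
\sum_{n \in \mf{Z}} c_n a^n = \Bigl( 1 - z_0 (a + a^{-1}) - \sum_{n \in \mf{Z}} \sigma_n a^n \Bigr)^{-1}.
\]
\end{Prop}

\begin{proof}
Cut a walk from $e$ to $a^n$ at each of its visits to $L$. Each piece is either a step along $L$ or an excursion, and every sequence of such pieces gives exactly one walk. So the left-hand side is $\sum_{k \geq 0} b^k$, where $b = z_0 (a + a^{-1}) + \sum_n \sigma_n a^n$. The series converges because $\norm{b}_1 \leq \sum_{m \geq 1} 8^{-m} < 1$.
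\end{proof}

\section{Nested excursions and their Jacobi parameters}
\label{Sec:Nests}

Let
\begin{equation}
\label{Order}
x_k < \ldots < x_2 < x_1 < y_1 < y_2 < \ldots < y_k
\end{equation}
be vertices of $L$. A \emph{nest} of depth $k$ and color $\chi$ on these vertices is a tuple $(\gamma_1, \ldots, \gamma_k)$ of pairwise vertex-disjoint, self-avoiding excursions of color $\chi$, where $\gamma_i$ goes from $x_i$ to $y_i$. Its \emph{length} is $\abs{\gamma_1} + \ldots + \abs{\gamma_k}$.

\begin{Remark}
\label{Remark:Planar}
Suppose that $\gamma_i$, $1 \leq i \leq k$, are disjoint self-avoiding excursions of one color from $x_i$ to $y_{\pi(i)}$, for a permutation $\pi$. Then $\pi$ is the identity. Indeed, if $i < j$ and $\pi(i) > \pi(j)$, then $x_j < x_i < y_{\pi(j)} < y_{\pi(i)}$. Two arcs in a closed half-plane whose endpoints interlace on its boundary must meet.
\end{Remark}

\begin{Prop}
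\label{Prop:Minors}
Given a color $\chi$ and vertices \eqref{Order}, let $\Delta = \det [\sigma^\chi(x_i, y_j)]_{i,j=1}^k$. If there is no nest of color $\chi$ on these vertices, then $\Delta = 0$. Otherwise
\[
z_0^m \leq \Delta \leq 2^{-m},
\]
where $m$ is the smallest length of such a nest.
\end{Prop}

\begin{proof}
Let $\Omega$ be a finite set of vertices of color $\chi$, and let $A_\Omega$ be the adjacency matrix of the subgraph it spans. Define $\Delta_\Omega$ in the same way as $\Delta$, using only excursions whose inner vertices lie in $\Omega$. As $\Omega$ increases to the set of all vertices of color $\chi$, $\Delta_\Omega \rightarrow \Delta$.

Define a matrix $W$ indexed by the disjoint union of $\set{1, \ldots, k}$ and $\Omega$ as follows. For $u, v \in \Omega$, put $W_{uv} = z_0$ if $u$ is adjacent to $v$, $W_{iv} = z_0$ if $x_i$ is adjacent to $v$, and $W_{uj} = z_0$ if $u$ is adjacent to $y_j$. All other entries are zero. Let $J$ be the coordinate projection onto $\Omega$. Taking the Schur complement of the block $\Omega$ gives
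\[
\det (J - W) = (-1)^k \Delta_\Omega \det(1 - z_0 A_\Omega).
\]

Now expand $\det(J - W)$ as a sum over permutations, and group the terms according to the cycles which meet $\set{1, \ldots, k}$. Each of these cycles contributes minus the product of the entries of $W$ along it. The remaining cycles add up to $\det(1 - z_0 A_{\Omega \setminus U})$, where $U$ is the set of vertices of $\Omega$ already used. Cutting the chosen cycles at the indices $1, \ldots, k$ produces disjoint self-avoiding excursions from $x_i$ to $y_{\pi(i)}$, for a permutation $\pi$ with the same number of cycles. The resulting sign is $(-1)^k \sgn \pi$, and $\pi$ is the identity by Remark~\ref{Remark:Planar}. Therefore
\begin{equation}
\label{Nest-sum}
\Delta_\Omega = \sum_{\gamma} z_0^{\ell(\gamma)} \, \frac{\det(1 - z_0 A_{\Omega \setminus U(\gamma)})}{\det(1 - z_0 A_\Omega)} .
\end{equation}
Here $\gamma$ runs over the nests whose set $U(\gamma)$ of inner vertices is contained in $\Omega$, and $\ell(\gamma)$ is the length of $\gamma$.

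Remove the vertices of $U(\gamma)$ one at a time. By Cramer's rule, the ratio in \eqref{Nest-sum} is a product of $\abs{U(\gamma)} \leq \ell(\gamma)$ diagonal entries of matrices $(1 - z_0 A_{\Omega'})^{-1}$, with $\Omega' \subset \Omega$. Each of these entries lies in $[1, 8/7]$. This gives the first claim, and the lower bound for all large $\Omega$.

For the upper bound, a nest of length $\ell$ is determined by the lengths of its $k$ excursions and by $\ell$ generators, so there are at most $(2d)^\ell$ such nests. Hence
\[
\Delta_\Omega \leq \sum_{\ell \geq m} \Bigl( 2 d z_0 \cdot \frac{8}{7} \Bigr)^\ell = \frac{7}{5} \Bigl( \frac{2}{7} \Bigr)^m \leq 2^{-m}. \qedhere
\]
\end{proof}

\begin{Lemma}
\label{Lemma:Deep}
For at least one color, there are nests of every depth with $x_1 < e < y_1$.
\end{Lemma}

\begin{proof}
Let $Z$ be a finite set of vertices containing $e$. By (G2), some walk avoiding $Z$ joins $\set{a^n : n < 0}$ to $\set{a^n : n > 0}$. A shortest such walk is self-avoiding, has at least two steps, and has no inner vertex on $L$. So it is an excursion.

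Add its vertices to $Z$ and repeat. We obtain infinitely many disjoint excursions, and infinitely many of them have the same color. By Remark~\ref{Remark:Planar}, any $k$ of these form a nest.
\end{proof}

\begin{Lemma}
\label{Lemma:Long}
Let $\kappa = 1 + h/4$. If $x_1$ and $y_1$ are at distance $n$, then a nest of depth $k$ on the vertices \eqref{Order} has length at least $n \kappa^{k-1}$.
\end{Lemma}

\begin{proof}
Put $T_j = \abs{\gamma_1} + \ldots + \abs{\gamma_j}$, so that $T_1 \geq n$. For $j \geq 2$, the excursion $\gamma_j$ and the segment $[x_j, y_j]$ of $L$ form a simple closed curve $C$. Since $L$ is a geodesic, $C$ has at most $2 \abs{\gamma_j}$ vertices. Let $U$ be the finite set of vertices strictly inside $C$. By planarity, $\partial U$ is contained in $C$.

For $i < j$, the excursion $\gamma_i$ starts in the interior of $[x_j, y_j]$, enters the half-plane containing $\gamma_j$, and does not meet $\gamma_j$. So its $\abs{\gamma_i} - 1 \geq \abs{\gamma_i}/2$ inner vertices lie in $U$. By (G3),
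\[
2 \abs{\gamma_j} \geq \abs{\partial U} \geq h \abs{U} \geq \frac{h}{2} \, T_{j-1}.
\]
Thus $T_j \geq \kappa T_{j-1}$.
\end{proof}

\begin{Thm}
\label{Thm:Jacobi}
For each color $\chi$ there is a finite positive measure $\nu^\chi$ on $[-1/8, 1/8]$ such that
\[
\sigma^\chi_{n+1} = \int u^n \,d\nu^\chi(u), \qquad n \geq 0.
\]
Its support has no accumulation point other than $0$. For at least one color the support is infinite. For that color, the Jacobi parameters of $\nu^\chi$ tend to zero and do not terminate.
\end{Thm}

\begin{proof}
The Hankel matrix in question has entries
\[
\sigma^\chi_{i+j+1} = \sigma^\chi(a^{-i}, a^{j+1}), \qquad i, j \geq 0.
\]
Each of its minors is a determinant of the type considered in Proposition~\ref{Prop:Minors}. In particular all principal minors are non-negative, so the matrix is positive semi-definite. Together with \eqref{Decay} and Theorem~\ref{Thm:Classical}(a), this gives $\nu^\chi$. For the color in Lemma~\ref{Lemma:Deep}, there are non-zero minors of every size, so $\supp \nu^\chi$ is infinite by Theorem~\ref{Thm:Classical}(b).

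Now let $0 < \varepsilon < 1$, and suppose that $\supp \nu^\chi$ contains $k$ points of modulus greater than $\varepsilon$. For odd $n$, the integrand in Theorem~\ref{Thm:Classical}(c), taken with exponent $n-1$, is non-negative. Restricting the integral to small, separated neighborhoods of the $k$ points, we get
\[
\det [\sigma^\chi_{n+i+j}]_{i,j=0}^{k-1} \geq C \varepsilon^{k(n-1)},
\]
with $C > 0$ independent of $n$. On the other hand, $\sigma^\chi_{n+i+j} = \sigma^\chi(a^{-i}, a^{n+j})$. By Proposition~\ref{Prop:Minors} and Lemma~\ref{Lemma:Long}, the same determinant is at most $2^{-n \kappa^{k-1}}$. Letting $n \rightarrow \infty$,
\[
\kappa^{k-1} \log 2 \leq k \log (1/\varepsilon).
\]
Since $\kappa > 1$, this bounds $k$. So only finitely many points of the support lie outside $[-\varepsilon, \varepsilon]$.
\end{proof}

\section{Analytic continuation}
\label{Sec:Analytic}

By \eqref{Decay}, the series
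\[
F(s) = \sum_{n=0}^\infty c_n s^n
\]
converges for $\abs{s} < 8$.

\begin{Thm}
\label{Thm:Axis}
$F$ extends to a meromorphic function on $\mf{C}$ with infinitely many poles.
\end{Thm}

\begin{proof}
Let $\nu = \nu^{\mathrm{blue}} + \nu^{\mathrm{red}}$. By Theorem~\ref{Thm:Jacobi}, $\nu$ is purely atomic, with infinitely many atoms, which accumulate only at $0$. So
\[
\varphi(s) = \sum_{n=1}^\infty \sigma_n s^n = \int \frac{s}{1 - us} \,d\nu(u)
\]
extends meromorphically to $\mf{C}$. Its poles are the points $1/u$, where $u$ is a non-zero atom. They are real and simple, have modulus at least $8$, and have negative residues $-\nu(\set{u})/u^2$. Put
\[
H(s) = 1 - z_0 (s + s^{-1}) - \sigma_0 - \varphi(s) - \varphi(s^{-1}).
\]
Applying the characters $a \mapsto s$, $\abs{s} = 1$, to Proposition~\ref{Prop:Strip} gives
\[
F(s) = \frac{1}{H(s)} + c_0 - F(s^{-1})
\]
on the unit circle. The right-hand side is meromorphic for $\abs{s} > 1/8$, so it continues $F$ to the whole plane. Moreover, every zero of $H$ with $\abs{s} > 1$ is a pole of $F$.

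In the region $\abs{s} > 1$, the poles of $H$ are those of $\varphi$, and all the residues are positive. Infinitely many of these poles lie on one of the two real half-lines. Between any two consecutive ones, $H$ is real and continuous and runs from $+\infty$ to $-\infty$, so it has a zero.
\end{proof}

We now pass from the axis to the return probabilities. Recall $P_t$ from \eqref{Family}, where $t$ may now be any complex number, and denote
\[
M(z,t) = M_{P_t}(z) \in \mf{Q}[t][[z]].
\]
This function is holomorphic on the open set where $\abs{z} \norm{P_t}_1 < 1$. That set contains $\set{0} \times \mf{C}$. It also contains all points with $\abs{z} \leq z_0$ and $\abs{t} \leq 1/4$, since for such $t$,
\[
z_0 \norm{P_t}_1 \leq \frac{(1 + \abs{t})^2}{8} + 2 \abs{t} + \abs{t}^2 \leq \frac{97}{128}.
\]

\begin{Prop}
\label{Prop:Factor}
For $\abs{t} \leq 1/4$,
\[
M(z_0, t) = \frac{2 F(-t) - c_0}{1 - t^2}.
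\]
\end{Prop}

\begin{proof}
Since $8 d z_0 = 1$, we have the factorization
\[
1 - z_0 P_t = (1 + t a^{-1}) (1 - z_0 A) (1 + t a),
\]
and each factor is invertible in $\ell^1(\Gamma)$. Therefore
\[
\begin{split}
M(z_0, t)
& = \sum_{i,j \geq 0} (-t)^{i+j} \, \tau \left[ a^i (1 - z_0 A)^{-1} a^{-j} \right] \\
& = \sum_{i,j \geq 0} (-t)^{i+j} c_{j-i}
= \frac{1}{1 - t^2} \sum_{n \in \mf{Z}} (-t)^{\abs{n}} c_n . \qedhere
\end{split}
\]
\end{proof}

A differential equation in $z$ alone restricts the singularities in $t$, because $M$ is holomorphic along the entire line $z = 0$.

\begin{Lemma}
\label{Lemma:Continuation}
Suppose that $M$ is annihilated by an operator $\sum_{j=0}^r q_j(z,t) \partial_z^j$ with polynomial coefficients and $q_r \neq 0$. Then there is a finite set $Y \subset \mf{C}$ such that $t \mapsto M(z_0, t)$ continues holomorphically along every path in $\mf{C} \setminus Y$ which starts in the disk $\abs{t} < 1/4$.
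\end{Lemma}

\begin{proof}
Let $R_t$ be the set of zeros of the polynomial $z \mapsto z (z - z_0) q_r(z,t)$. For $t$ outside a finite set $Y$, the set $R_t$ has a constant finite number of points, and these depend locally holomorphically on $t$.

Let $t(v)$, $0 \leq v \leq 1$, be a path as in the statement. By compactness, we can choose $0 < \rho < z_0/2$ with the following properties. The closed disks of radius $\rho$ about $0$ and about $z_0$ contain no point of any $R_{t(v)}$ except their centers. The series $M$ converges near $\set{\abs{z} \leq \rho} \times \set{t(v)}$ for every $v$, and near $\set{\abs{z} \leq z_0 + \rho} \times \set{t(0)}$.

Choose an arc $\beta_0$ from $\rho$ to $z_0 - \rho$ which lies in $\abs{z} < z_0$ and avoids $R_{t(0)}$. The motion of the finite set $R_{t(v)}$ extends to an isotopy of the plane which is the identity on the two closed disks. This isotopy carries $\beta_0$ to arcs $\beta_v$ with the same endpoints, where $\beta_v$ avoids $R_{t(v)}$.

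For $t$ near $t(v)$, use the differential equation to continue $M(\cdot, t)$ from $z = \rho$ along $\beta_v$, and then once counterclockwise around the circle $\abs{z - z_0} = \rho$. Let $m_v(t)$ be the integral of the continued function against $dz / (2 \pi i (z - z_0))$ over that circle. The coefficients of the equation and the initial values at $z = \rho$ are holomorphic in $t$, and $q_r$ does not vanish along the route. So $m_v$ is holomorphic near $t(v)$.

If $v'$ is close to $v$ and $t$ is close to $t(v)$, then $\beta_{v'}$ and $\beta_v$ are homotopic in $\mf{C} \setminus R_t$ with fixed endpoints, so $m_{v'}(t) = m_v(t)$. Finally, $m_0(t) = M(z_0, t)$ by Cauchy's formula. Thus the germs $m_v$ form the required continuation.
\end{proof}

\begin{Thm}
\label{Thm:Main}
Let $0 < t < 1/(8d)$. Then $\mu_t = P_t / \norm{P_t}_1$ is a symmetric probability measure on $\Gamma$, whose support contains the standard generators and lies in the ball of radius $3$. If $t$ is transcendental, then the Green function of $\mu_t$ is not D-finite. In particular, it is not algebraic.
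\end{Thm}

\begin{proof}
The element $P_t$ is invariant under inversion, and
\[
(1 + t a^{-1}) A (1 + t a) = A + t (a^{-1} A + A a) + t^2 a^{-1} A a
\]
has non-negative coefficients. Those of the generators are at least $1$, and that of $e$ is at least $2t$. In \eqref{Family} we subtract $8dt < 1$ at $a^{\pm 1}$, and $8 d t^2 < 2t$ at $e$. This proves the first statement.

Apply Lemma~\ref{Lemma:Closed} to $M(z,t)$, and suppose that some $\mc{N}_D$ equals $\mf{C}$. Then Lemma~\ref{Lemma:Continuation} provides a finite set $Y$. By Proposition~\ref{Prop:Factor} and Theorem~\ref{Thm:Axis}, $M(z_0, \cdot)$ extends to a meromorphic function on $\mf{C}$ with infinitely many poles. Choose a pole outside $Y$, and a path leading to it from the disk $\abs{t} < 1/4$ which avoids $Y$ and the other poles. The function cannot be continued holomorphically to the end of this path, which is a contradiction.

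So every $\mc{N}_D$ is a proper algebraic subset of $\mf{C}$ defined over $\mf{Q}$, that is, a finite set of algebraic numbers. A transcendental $t$ lies in none of them.
\end{proof}

\begin{Remark}
\label{Remark:Rational}
The proof shows that for each $D$, only finitely many $t$ admit a differential equation whose order and coefficient degrees are at most $D$. It does not exclude that every rational $t$ admits some equation, with no uniform bound. So the Green function of the simple random walk remains undecided, as does the question whether its spectral radius is an algebraic number.

Theorem~\ref{Thm:Axis} does give a statement about the simple random walk itself. Let $N(m,n)$ be the number of words of length $m$ in the standard generators and their inverses which represent $a^n$. Then $\sum_{m,n \geq 0} N(m,n) z^m s^n$ satisfies no non-trivial linear differential equation in $s$ with coefficients in $\mf{C}[z,s]$. Otherwise, after dividing by a power of $z - z_0$ and setting $z = z_0$, we would obtain a non-trivial equation for $F$, and $F$ would have finitely many poles.
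\end{Remark}

\section{Consequences and examples}
\label{Sec:Examples}

For a finite symmetric subset $S$ of a group, the symmetric probability measures supported in $S$ form a simplex. ``Almost every'' refers to Lebesgue measure on it.

\begin{Thm}
\label{Thm:Generic}
Let $G$ contain the fundamental group of a closed orientable surface of genus $g \geq 1$. There is a finite set $T \subset G$ with the following property. For every finite symmetric $S \supset T$, almost every symmetric probability measure supported in $S$ has a transcendental Green function. If $g \geq 2$, almost every one of these Green functions is not even D-finite. For $G = \Gamma$, one can take $T$ to be the ball of radius $3$.
\end{Thm}

\begin{proof}
Let $g \geq 2$, and let $T$ be the ball of radius $3$ in the surface subgroup. Introduce one variable for each pair $\set{\gamma, \gamma^{-1}} \subset S$, and let $P_x$ be the corresponding symmetric element of the group algebra. Apply Lemma~\ref{Lemma:Closed} to $M_{P_x}(z)$.

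The Green function of a measure supported in a subgroup does not depend on the ambient group. So by Theorem~\ref{Thm:Main}, some point lies in none of the sets $\mc{N}_D$. They are therefore proper algebraic sets, and their union meets the real weights in a null set. This union is invariant under scaling, so it also meets the simplex in a null set.

For $g = 1$, argue in the same way with algebraic series, starting from the simple random walk on $\mf{Z}^2$. Its Green function is $\sum_n \binom{2n}{n}^2 (z/4)^{2n}$. The coefficient of $z^{2n}$ is asymptotic to $1/(\pi n)$, so the function has a logarithmic singularity at $z = 1$ and is not algebraic.
\end{proof}

\begin{Cor}
\label{Cor:Converse}
Let $G$ be a finitely generated Coxeter group or a limit group. The following are equivalent.
\begin{enumerate}[(a)]
\item
$G$ is virtually free.
\item
Every finitely supported symmetric probability measure on $G$ has an algebraic Green function.
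\end{enumerate}
\end{Cor}

\begin{proof}
That (a) implies (b) is the theorem of Woess \cite{Woess}. Suppose that $G$ is not virtually free. Then $G$ contains the fundamental group of a closed surface of non-positive Euler characteristic. For Coxeter groups this is due to Gordon, Long and Reid \cite{GLR}, and for limit groups to Wilton \cite{Wilton}. Pass to the orientable double cover if necessary, and apply Theorem~\ref{Thm:Generic}.
\end{proof}

\begin{Remark}
By the theorem of Kahn and Markovic \cite{KM}, the fundamental group of every closed hyperbolic $3$-manifold contains a surface group of genus at least $2$. So these groups also carry symmetric walks whose Green functions are not D-finite. More generally, Corollary~\ref{Cor:Converse} holds for every hyperbolic group which is virtually free or contains a surface group. Gromov's surface subgroup question asks whether this covers all hyperbolic groups.
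\end{Remark}

\begin{Example}
In genus $2$ we have $d = 8$, and $t = \pi^{-4}$ is less than $1/64$. So the random walk with weights proportional to
\[
(1 + \pi^{-4} a^{-1}) A (1 + \pi^{-4} a) - 64 \pi^{-4} (a + a^{-1} + \pi^{-4})
\]
has a Green function which is not D-finite.
\end{Example}

\begin{Example}
Both halves of Theorem~\ref{Thm:Jacobi} are needed for Theorem~\ref{Thm:Axis}. For a free group with its standard generators, Lemma~\ref{Lemma:Deep} fails: no excursion joins distinct vertices of the axis. Then $\varphi = 0$ and $F$ is rational.

For $\mf{Z}^2$, nests of every depth exist, but Lemma~\ref{Lemma:Long} fails, since a nest of depth $k$ can have length of order $k^2$. Here
\[
\sum_{n \in \mf{Z}} c_n s^n = \Bigl( \bigl( 1 - z_0 (s + s^{-1}) \bigr)^2 - 4 z_0^2 \Bigr)^{-1/2},
\]
and a branch cut takes the place of the infinite sequence of poles.
\end{Example}

\begin{thebibliography}{GLR04}

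\bibitem[AW14]{AW}
Michael Anshelevich and John~D. Williams, \emph{Operator-valued Jacobi parameters and examples of operator-valued distributions}, arXiv:1412.1280.

\bibitem[Aom84]{Aomoto}
Kazuhiko Aomoto, \emph{Spectral theory on a free group and algebraic curves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 297--318.

\bibitem[BM20]{BM}
Jason Bell and Marni Mishna, \emph{On the complexity of the cogrowth sequence}, J. Comb. Algebra \textbf{4} (2020), 73--85.

\bibitem[Chi78]{Chihara}
T.~S. Chihara, \emph{An introduction to orthogonal polynomials}, Gordon and Breach, New York, 1978.

\bibitem[CIM98]{CIM}
E.~B. Curtis, D.~Ingerman, and J.~A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. \textbf{283} (1998), 115--150.

\bibitem[Fom01]{Fomin}
Sergey Fomin, \emph{Loop-erased walks and total positivity}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3563--3583.

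\bibitem[GP17]{GP}
Scott Garrabrant and Igor Pak, \emph{Words in linear groups, random walks, automata and P-recursiveness}, J. Comb. Algebra \textbf{1} (2017), 127--144.

\bibitem[GLR04]{GLR}
C.~McA. Gordon, D.~D. Long, and A.~W. Reid, \emph{Surface subgroups of Coxeter and Artin groups}, J. Pure Appl. Algebra \textbf{189} (2004), 135--148.

\bibitem[Gou14]{Gouezel}
S\'ebastien Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. \textbf{27} (2014), 893--928.

\bibitem[GL13]{GL}
S\'ebastien Gou\"ezel and Steven~P. Lalley, \emph{Random walks on co-compact Fuchsian groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 129--173.

\bibitem[KM12]{KM}
Jeremy Kahn and Vladimir Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. (2) \textbf{175} (2012), 1127--1190.

\bibitem[Lal93]{Lalley}
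Steven~P. Lalley, \emph{Finite range random walk on free groups and homogeneous trees}, Ann. Probab. \textbf{21} (1993), 2087--2130.

\bibitem[MS83]{MS}
David~E. Muller and Paul~E. Schupp, \emph{Groups, the theory of ends, and context-free languages}, J. Comput. System Sci. \textbf{26} (1983), 295--310.

\bibitem[Sta80]{Stanley}
Richard~P. Stanley, \emph{Differentiably finite power series}, European J. Combin. \textbf{1} (1980), 175--188.

\bibitem[Wil18]{Wilton}
Henry Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018), 893--919.

\bibitem[Woe87]{Woess}
Wolfgang Woess, \emph{Context-free languages and random walks on groups}, Discrete Math. \textbf{67} (1987), 81--87.

\end{thebibliography}

\end{document}
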